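\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A local form of the Erd\H os--Szekeres conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H os and Szekeres conjectured that every set of $2^{n-2}+1$ points in general position in the plane contains a convex $n$-gon. The conjecture is now known up to a polynomial factor, but its exact form has been verified only for $n\le 6$ and for special configurations. We consider point sets that carry a \emph{ranking}, a system of integer-valued functions which certifies that there is no convex $n$-gon. They include the classical construction, all decomposable sets without a convex $n$-gon, and a large family of extremal configurations that we build from decision trees.

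We prove the conjecture, with the exact bound, for every set that is ranked after one of its points is deleted. Hence no ranked extremal configuration can be enlarged, wherever the new point is put. This extends both the theorem of Dam\'asdi, Dong, Scheucher, and Zeng that the classical construction is saturated and the theorem of Baek and Balko on decomposable sets. The general conjecture remains open.
\end{abstract}

\section{Introduction}

Throughout, point sets are finite, planar, and in \emph{general position}: no line contains three of their points. Let $e(n)$ be the least $N$ such that every $N$-point set contains the vertex set of a convex $n$-gon. Erd\H os and Szekeres \cite{ES1,ES2} proved that $e(n)$ is finite and at least $2^{n-2}+1$, and they conjectured that this lower bound is the true value. This is known for $n\le 6$; see \cite{SP}.

Suk \cite{Suk} showed that $e(n)=2^{n+o(n)}$. The error term in the exponent was reduced to $O(\sqrt{n\log n})$ by Holmsen, Mojarrad, Pach, and Tardos \cite{HMPT}, to $O(n^{1/3})$ by Hu, Shao, and Shen \cite{HSS}, and very recently to $O(\log n)$ \cite{poly}. Thus
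\[2^{n-2}+1\le e(n)\le n^{O(1)}2^n.\]

\paragraph{\bf Exact results.}
Call a set \emph{extremal} if it has $2^{n-2}$ points and no convex $n$-gon. The most direct way to refute the conjecture would be to add one point to an extremal set. A set without a convex $n$-gon is \emph{saturated} if every additional point in general position creates one.

\begin{theorem}[Dam\'asdi--Dong--Scheucher--Zeng \cite{DDSZ}]\label{ddsz}
The extremal set constructed by Erd\H os and Szekeres is saturated.
\end{theorem}

A set $A$ is \emph{deep below} a set $B$ if $A$ lies to the left of $B$, all of $B$ is above every line spanned by $A$, and all of $A$ is below every line spanned by $B$. A set is \emph{decomposable} if it is a single point, or the union of two nonempty decomposable sets, one deep below the other.

\begin{theorem}[Baek--Balko \cite{BB}]\label{bb}
Every decomposable set of more than $2^{n-2}$ points contains a convex $n$-gon.
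\end{theorem}

Baek and Balko also found further extremal sets, and proved the exact bound for a relaxed notion of polygon. Theorems~\ref{ddsz} and~\ref{bb} concern specific recursive geometries. Our aim is a result that assumes no such geometry.

\paragraph{\bf Rankings.}
For distinct points $p$ and $q$, a real number $\theta$ is a \emph{direction} of $pq$ if $q-p$ is a positive multiple of $(\cos\theta,\sin\theta)$. An \emph{$m$-ranking} of a set $P$ assigns to each $p\in P$ a nondecreasing function $r_p:\R\to\Z$ such that
\[r_p(\theta+2\pi)=r_p(\theta)+m,\qquad\text{and}\qquad r_p(\theta)<r_q(\theta)\ \text{ whenever $\theta$ is a direction of $pq$.}\]
If there is one, $P$ is \emph{$m$-ranked}. Walk once counterclockwise around a convex polygon in $P$. The rank gains at least $1$ along each edge, does not drop at a vertex, and gains $m$ in total. So an $m$-ranked set has no convex $(m+1)$-gon.

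Rankings are periodic versions of the chain lengths in the cup--cap argument, whose lattice path form appears in \cite{MS,BB,HSS}. An $m$-ranked set has at most $2^{m-1}$ points (Observation~\ref{differ}). This bound is in substance due to Morris \cite{Morris}, who proved it for point sets whose copoint graph is $m$-colorable; a ranking is a cyclic kind of such a coloring. The bound does not produce polygons, because the obstruction to a ranking can be a closed chain that winds around several times. Our main result produces a genuine convex polygon.

\begin{theorem}\label{main}
Let $n\ge4$, and let $Q$ be a set of more than $2^{n-2}$ points. If $Q\setminus\{c\}$ is $(n-1)$-ranked for some $c\in Q$, then $Q$ contains a convex $n$-gon. In particular, every $(n-1)$-ranked extremal set is saturated.
\end{theorem}

Nothing is assumed about the position of $c$. The next statement shows that the theorem applies widely.

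\begin{theorem}\label{classes}
Let $m\ge3$.
\begin{itemize}
\item[(i)] Every decomposable set without a convex $(m+1)$-gon is $m$-ranked. So is the Erd\H os--Szekeres construction, for any choice of the cup--cap sets used as its clusters.
\item[(ii)] Every decision tree on the types of order $m$, in the sense of Section~4, yields an $m$-ranked set of $2^{m-1}$ points.
\end{itemize}
\end{theorem}

In a decomposable set, every cut is steeper than the cuts below it. In part (ii), each of the $2^{m-1}-1$ cuts is chosen on its own, and their directions need not be ordered in this way.

\begin{cor}\label{decomp}
Let $n\ge4$. If a set of more than $2^{n-2}$ points becomes decomposable after one point is deleted, then it contains a convex $n$-gon.
\end{cor}

\begin{remark}
These results fall short of the conjecture, and they do not improve the upper bound of \cite{poly}. They settle the conjecture within one point of the ranked sets. The proof needs the ranked part to have exactly $2^{n-2}$ points, and we do not know how to treat two exceptional points.
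\end{remark}

Section~2 describes the combinatorial structure of ranked sets. Theorem~\ref{main} is proved in Section~3, and Theorem~\ref{classes} in Section~4.

\section{Auxiliary results}

From now on, $m\ge 3$ is fixed.

\paragraph{\bf Directions.}
Besides general position, the proof of Theorem~\ref{main} uses only two geometric facts.

\begin{obs}\label{geom}\leavevmode
\begin{itemize}
\item[(i)] If $\varphi$ is a direction of $uv$, $\psi$ is a direction of $vw$, and $\varphi<\psi<\varphi+\pi$, then $uw$ has a direction in $(\varphi,\psi)$.
\item[(ii)] Let $v_1,\dots,v_n,v_{n+1}=v_1$ be a closed sequence of points with $n\ge3$, and let $\theta_l$ be a direction of $v_lv_{l+1}$. If $\theta_1<\dots<\theta_n<\theta_1+2\pi$, then $v_1,\dots,v_n$ are distinct and in convex position.
\end{itemize}
\end{obs}

\begin{proof}
For (i), add the two vectors. For (ii), put $\theta_0=\theta_n-2\pi$ and take a generic $\theta\in(\theta_{l-1},\theta_l)$. Follow the sequence once around from $v_l$. The coordinate in direction $\theta+\pi/2$ first increases strictly and then decreases strictly. So its minimum is attained only at the index $l$.
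\end{proof}

\paragraph{\bf Dials and types.}
A \emph{dial} is a strictly increasing sequence $\alpha:\Z\to\R$ with $\alpha(i+m)=\alpha(i)+2\pi$, no two terms of which differ by $\pi$. Moving a term of a dial always means moving its translates by $2\pi\Z$ as well.

Only the values of $r_p$ at the directions of pairs matter. We may therefore assume that every $r_p$ is given by a dial $\alpha_p$, in the sense that
\[r_p(\theta)=i\quad\text{for }\alpha_p(i-1)<\theta<\alpha_p(i).\]
We always choose dials so that no term is a direction of a pair of the points under consideration. A direction $\theta$ of $pq$ has \emph{color} $i$ if $\alpha_q(i)<\theta<\alpha_p(i)$, or equivalently if $r_p(\theta)\le i<r_q(\theta)$. In a ranked set, every direction has at least one color.

A \emph{type} (of order $m$) is a set $T\subseteq\Z^2$ such that, for all $i$ and $k$,
\begin{itemize}
\item[(T1)] $(i,i)\in T$;
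\item[(T2)] if $(i,k)\in T$, then $(i+1,k)\in T$ and $(i,k-1)\in T$;
\item[(T3)] exactly one of $(i,k)$ and $(k,i+m)$ belongs to $T$.
\end{itemize}
These are the locally transitive tournaments on $\Z_m$ with the natural cyclic order. A type is invariant under translation by $(m,m)$. It contains every $(i,k)$ with $k\le i$ and no $(i,k)$ with $k\ge i+m$. Each dial $\alpha$ has the type
\[T(\alpha)=\{(i,k):\alpha(k)<\alpha(i)+\pi\},\]
and we write $T_p=T(\alpha_p)$. By the pairs \emph{in} an interval $[s,s']$ we mean the $(i,k)$ with $s\le i<k\le s'$.

\begin{obs}\label{window}
A set $F$ of pairs in $[s,s+m-1]$ is the restriction of a type, necessarily unique, if
\begin{itemize}
\item[(a)] $F$ is closed under shrinking: $(i,k)\in F$ and $i\le i'<k'\le k$ imply $(i',k')\in F$;
\item[(b)] for each $s<i<s+m-1$, at least one of $(s,i)$ and $(i,s+m-1)$ belongs to $F$.
\end{itemize}
There are exactly $2^{m-1}$ types.
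\end{obs}

\begin{proof}
Extend $F$ to $T$ by (T3), by periodicity, and by including all $(i,k)$ with $k\le i$. The two implications in (T2) are equivalent under (T3). So it suffices to check that $(i,k)\in T$ implies $(i,k-1)\in T$ for $s\le i<s+m$ and $i+1<k<i+m$. For $k<s+m$ this is (a). For $k>s+m$ it is (a) combined with (T3). For $k=s+m$ it is (b).

Given a type $T$, let $d$ be the largest $k$ with $(0,k)\in T$. Then $T$ contains all pairs in $[0,d]$ and all pairs in $[d+1,m]$. It is determined by $d$ and by its trace on the rectangle $1\le i\le d<k<m$, which is a Young diagram. Every such diagram occurs, by (a) and (b). The total is $\sum_{d=0}^{m-1}\binom{m-1}{d}=2^{m-1}$.
\end{proof}

\begin{obs}\label{differ}
Let $P$ be $m$-ranked. If a direction $\theta$ of $pq$ has color $i$ and the direction $\theta+\pi$ of $qp$ has color $k$, then $(i,k)\in T_p\setminus T_q$. Hence distinct points have distinct types, and $|P|\le2^{m-1}$.
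\end{obs}

\begin{proof}
We have $\alpha_p(k)<\theta+\pi<\alpha_p(i)+\pi$ and $\alpha_q(k)>\theta+\pi>\alpha_q(i)+\pi$.
\end{proof}

If $|P|=2^{m-1}$, then every type belongs to exactly one point, and we call $P$ \emph{complete}.

\paragraph{\bf Steps.}
Let $K$ be a nonempty set of integers. We say that $T\to T'$ is a \emph{step of color $l$ with range $K$} if $T\setminus T'$ consists of the pairs $(l,k)$, $k\in K$, and their translates by multiples of $(m,m)$.

\begin{obs}\label{steps}
Let $u,v,w$ be points of an $m$-ranked set.
\begin{itemize}
\item[(i)] If $T_u\to T_v$ is a step of color $l$ with range $K$, then exactly one direction $\theta$ of $uv$ has color $l$, and
\[\alpha_u(k)<\theta+\pi<\alpha_v(k)\quad\text{for some }k\in K.\]
We call $\theta$ the \emph{direction of the step}.
\item[(ii)] Suppose also that $T_v\to T_w$ is a step of color $l+1$ with range $K'$ and direction $\theta'$. If $\max K\le\min K'$, then $\theta<\theta'$.
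\end{itemize}
\end{obs}

\begin{proof}
By Observation~\ref{differ}, every color of a direction of $uv$ is congruent to $l$ modulo $m$. The colors of one direction form an interval, so each direction has exactly one color. Adding $2\pi$ adds $m$ to it. This gives a unique $\theta$ of color $l$, and any color $k$ of $\theta+\pi$ lies in $K$. For (ii), there are $k\in K$ and $k'\in K'$ with $\theta+\pi<\alpha_v(k)\le\alpha_v(k')<\theta'+\pi$.
\end{proof}

Thus, in a complete set, convex chains can be found by working with types alone.

\section{Proof of Theorem \ref{main}}

Put $m=n-1$ and $P=Q\setminus\{c\}$. By Observation~\ref{differ}, $P$ is complete. We look for a convex polygon formed by $c$ and $m$ points of $P$.

A direction of $pc$ with $p\in P$ is called \emph{incoming}, and a direction of $cq$ with $q\in P$ is called \emph{outgoing}. By general position, no number is both. Observation~\ref{geom}(i) shows that if $\varphi$ is a direction of $pc$ and $\psi$ is a direction of $cq$, then
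\begin{equation}\label{basic}
\varphi<\psi<\varphi+\pi\quad\Longrightarrow\quad r_p(\varphi)<r_q(\psi).
\end{equation}

The idea is to give $c$ a dial of its own. Some point of $P$ has the same type, so one of the ranking inequalities between this point and $c$ must fail. We repair it by moving a term of the dial, and repeat. Eventually a repair conflicts with an earlier one. The two points responsible will be the neighbors of $c$ on the polygon.

\paragraph{\bf Joining two interlacing dials.}
The following lemma supplies the other vertices.

\begin{lemma}\label{chain}
Let $\alpha$ and $\beta$ be dials with $\alpha(i-1)<\beta(i)\le\alpha(i)$ for all $i$. Suppose that $(0,t)\in T(\alpha)\setminus T(\beta)$ for some $t$. Then there are types
\[T(\beta)=V_0,\ V_1,\ \dots,\ V_{m-1}=T(\alpha)\]
such that each $V_{l-1}\to V_l$ is a step of color $l$. The ranges $K_l$ of these steps satisfy $\max K_l\le\min K_{l+1}$, and
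\begin{equation}\label{ends}
\beta(k+1)\ge\alpha(0)+\pi\ \text{ for }k\in K_1,\qquad \alpha(k-1)\le\beta(m)+\pi\ \text{ for }k\in K_{m-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $0<t<m$ and
\begin{equation}\label{tpos}
\alpha(-1)+\pi<\beta(0)+\pi<\beta(t)\le\alpha(t)<\alpha(0)+\pi<\beta(1)+\pi.
\end{equation}
It follows that $T(\alpha)$ contains all pairs in $[0,t]$ and in $[t,m-1]$, and that $T(\beta)$ contains all pairs in $[1,t]$ and in $[t,m]$.

Let $D$ be the set of those pairs $(i,k)$ in $[0,m]$ for which
\[k<t,\qquad\text{or}\qquad i>t,\qquad\text{or}\qquad \beta(k+1)<\alpha(i-1)+\pi.\]
This set is closed under shrinking. By interlacing, its pairs in $[1,m]$ belong to $T(\beta)$, and its pairs in $[0,m-1]$ belong to $T(\alpha)$. By \eqref{tpos},
\begin{equation}\label{border}
(0,k)\notin D\ \text{ for }k\ge t,\qquad (i,m)\notin D\ \text{ for }i\le t.
\end{equation}

We define the types as follows.
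\begin{itemize}
\item For $0\le l<t$, define $V_l$ on $[1,m]$. It agrees with $D$ on the pairs with $i\le l$, and with $T(\beta)$ on the others.
\item For $t\le l<m$, define $V_l$ on $[0,m-1]$. It agrees with $T(\alpha)$ on the pairs with $k\le l$, and with $D$ on the others.
\end{itemize}
Condition (a) of Observation~\ref{window} follows from the inclusions just noted. Condition (b) holds as well. In the first case $V_l$ contains $(1,i)$ for $i<t$ and $(i,m)$ for $i\ge t$. In the second case it contains $(0,i)$ for $i\le t$ and $(i,m-1)$ for $i>t$.

Put
\begin{align*}
K'_l&=\{k:\ l<k\le m,\ (l,k)\in T(\beta)\setminus D\} &&(1\le l\le t),\\
K''_l&=\{i+m:\ 0\le i<l,\ (i,l)\in T(\alpha)\setminus D\} &&(t\le l<m).
\end{align*}

Let $l<t$. Then $V_{l-1}\to V_l$ is a step of color $l$ with range $K_l=K'_l$, provided that this set is nonempty. Take the largest $k$ with $(l,k)\in T(\beta)$. Then $t\le k\le m$ by \eqref{tpos}, and $\beta(k+1)>\beta(l)+\pi>\alpha(l-1)+\pi$. So $k\in K'_l$.

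Let $l>t$. By (T3), the range is $K_l=K''_l$. Take the smallest $i$ with $(i,l)\in T(\alpha)$. Then $0\le i\le t$, and $\alpha(i-1)+\pi<\alpha(l)<\beta(l+1)$. So $i+m\in K''_l$.

It remains to compare $V_{t-1}$ with $V_t$. Both contain all pairs in $[1,t-1]$ and in $[t+1,m-1]$, and both agree with $D$ when $0<i<t<k<m$. By \eqref{border} and (T3), both contain $(0,i)$ for $0<i<t$, and neither contains $(0,k)$ for $t<k<m$. So they differ only in pairs that involve $t$. The type $V_{t-1}$ contains all $(t,k)$ with $t<k\le m$, and $V_t$ keeps those that lie in $D$. The type $V_t$ contains all $(i,t)$ with $0\le i<t$, and $V_{t-1}$ has only those that lie in $D$. Thus we have a step of color $t$ with range $K_t=K'_t\cup K''_t$. Both parts of this range contain $m$.

The definitions give
\begin{align*}
k\in K'_l\ &\Longrightarrow\ k\le m, &\beta(k)&<\beta(l)+\pi, &\alpha(l-1)+\pi&\le\beta(k+1),\\
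k\in K''_l\ &\Longrightarrow\ k\ge m, &\alpha(l)+\pi&<\alpha(k), &\alpha(k-1)&\le\beta(l+1)+\pi.
\end{align*}
Since $K_1=K_1'$ and $K_{m-1}=K''_{m-1}$, we obtain \eqref{ends}. Finally, let $k\in K_l$ and $k'\in K_{l+1}$. If $k\in K'_l$ and $k'\in K'_{l+1}$, then $\beta(k)<\alpha(l)+\pi\le\beta(k'+1)$. If $k\in K''_l$ and $k'\in K''_{l+1}$, then $\alpha(k-1)\le\alpha(l+1)+\pi<\alpha(k')$. In the remaining case $k\le m\le k'$. Hence $k\le k'$ always.
\end{proof}

\paragraph{\bf Entries and exits.}
Let $z\in P$, and let $\gamma$ be a dial of type $T_z$.

If $\varphi$ is a direction of $zc$, we call $(z,\varphi,\gamma)$ an \emph{entry of color $j$} if
\begin{itemize}
\item $r_z(\varphi)=j$ and $\gamma(j-1)<\varphi<\gamma(j)$, and
\item every step $T_u\to T_z$ of color $j-1$ whose range lies in $\{k:\gamma(k-1)<\varphi+\pi\}$ has direction smaller than $\varphi$.
\end{itemize}
If $\psi$ is a direction of $cz$, we call $(z,\psi,\gamma)$ an \emph{exit of color $j$} if
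\begin{itemize}
\item $r_z(\psi)=j+1$ and $\gamma(j)<\psi<\gamma(j+1)$, and
\item every step $T_z\to T_u$ of color $j+1$ whose range lies in $\{k:\gamma(k+1)>\psi+\pi\}$ has direction larger than $\psi$.
\end{itemize}

\begin{lemma}\label{close}
Let $(p,\varphi,\alpha)$ be an entry and $(q,\psi,\beta)$ an exit of the same color $j$. Suppose that $\alpha(i-1)<\beta(i)\le\alpha(i)$ for all $i$, and that $\beta(j)<\varphi<\psi<\alpha(j)$. Then $P\cup\{c\}$ contains a convex $(m+1)$-gon.
\end{lemma}

\begin{proof}
After renumbering all dials, we may assume that $j=0$. We first find $t$ with $(0,t)\in T(\alpha)\setminus T(\beta)$. If $\psi<\varphi+\pi$, then $pq$ has a direction $\theta\in(\varphi,\psi)$. Here $r_p(\theta)\ge0$ and $r_q(\theta)\le1$, so $\theta$ has color $0$, and Observation~\ref{differ} gives $t$. If $\psi\ge\varphi+\pi$, then $\alpha(0)>\alpha(-1)+\pi$ and $\beta(1)>\beta(0)+\pi$, so $t=1$ will do.

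Apply Lemma~\ref{chain}, and let $v_l$ be the point of type $V_l$. Thus $v_0=q$ and $v_{m-1}=p$. By Observation~\ref{steps}, the directions of the steps satisfy $\theta_1<\dots<\theta_{m-1}$.

For $k\in K_1$ we have $\beta(k+1)>\psi+\pi$ by \eqref{ends}, so the exit property gives $\theta_1>\psi$. Now regard the last step as a step of color $-1$, with range $K_{m-1}-m$ and direction $\theta_{m-1}-2\pi$. For $k$ in this range, $\alpha(k-1)\le\beta(0)+\pi<\varphi+\pi$, so the entry property gives $\theta_{m-1}-2\pi<\varphi$. Therefore
\[\varphi<\psi<\theta_1<\dots<\theta_{m-1}<\varphi+2\pi.\]
By Observation~\ref{geom}(ii), the points $c,v_0,\dots,v_{m-1}$ form a convex polygon.
\end{proof}

For $i\in\Z$, define
\begin{itemize}
\item[] $\Phi_i$ -- the smallest $\varphi$ that is a direction of some $pc$ with $r_p(\varphi)\ge i$;
\item[] $\Psi_i$ -- the largest $\psi$ that is a direction of some $cq$ with $r_q(\psi)\le i+1$.
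\end{itemize}
Both sequences are nondecreasing, and both increase by $2\pi$ when $i$ increases by $m$. We distinguish two cases.

\paragraph{\bf First case: $\Psi_{i}<\Phi_{i+1}$ for all $i$.}
Choose a dial $\mu$ with $\Psi_i<\mu(i)<\Phi_{i+1}$, by slightly increasing the numbers $\Psi_i$. Call a dial $\gamma$ \emph{admissible} if $\mu(i-1)<\gamma(i)\le\mu(i)$ for all $i$. To move a term \emph{just below} or \emph{just above} a direction means to put it at a generic position, sufficiently close to that direction, on the indicated side.

\begin{lemma}\label{either}
Let $\gamma$ be admissible, and let $z$ be the point of type $T(\gamma)$. Let $\varphi$ be a direction of $zc$, put $\psi=\varphi+\pi$, and define $i$ and $k$ by
\[\gamma(i-1)<\varphi<\gamma(i),\qquad\gamma(k-1)<\psi<\gamma(k).\]
Then $(z,\varphi,\gamma')$ is an entry of color $i$ for some admissible $\gamma'\ge\gamma$, or $(z,\psi,\gamma')$ is an exit of color $k-1$ for some admissible $\gamma'\le\gamma$.
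\end{lemma}

\begin{proof}
Since $\varphi<\mu(i)<\Phi_{i+1}$ and $\psi>\mu(k-2)>\Psi_{k-2}$, we have
\[r_z(\varphi)\le i,\qquad r_z(\psi)\ge k.\]
These inequalities cannot both be strict. Otherwise $\alpha_z(k)<\psi<\alpha_z(i-1)+\pi$, so $(i-1,k)\in T_z$, whereas $\gamma(k)>\psi>\gamma(i-1)+\pi$.

The definition of an entry $(z,\varphi,\gamma)$ concerns steps with range in $(-\infty,k]$. The definition of an exit $(z,\psi,\gamma)$ concerns steps with range in $[i+m-1,\infty)$.

\smallskip
(A) \emph{Suppose that $r_z(\varphi)=i$ and $r_z(\psi)>k$.} By Observation~\ref{steps}(i), a step into $z$ of the first kind has a direction $\theta$ with $\theta+\pi<\alpha_z(k)<\psi$. So $(z,\varphi,\gamma)$ is an entry.

\smallskip
(B) \emph{Suppose that $r_z(\varphi)<i$ and $r_z(\psi)=k$.} A step out of $z$ of the second kind has a direction $\theta$ with $\theta+\pi>\alpha_z(i+m-1)>\varphi+2\pi$. So $(z,\psi,\gamma)$ is an exit.

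\smallskip
We are left with $r_z(\varphi)=i$ and $r_z(\psi)=k$. Then $\varphi\ge\Phi_i>\mu(i-1)$ and $\psi\le\Psi_{k-1}<\mu(k-1)$.

If $(i,k)\notin T_z$, move $\gamma(i)$ just below $\varphi$. No term of $\gamma$ lies between $\psi$ and $\gamma(i)+\pi$, so the type does not change. The new dial is admissible, and (B) applies to it.

If $(i-1,k-1)\notin T_z$, move $\gamma(k-1)$ just above $\psi$. No term of $\gamma$ lies between $\gamma(k-1)-\pi$ and $\varphi$, so the type does not change. The new dial is admissible, and (A) applies to it.

Suppose finally that $T_z$ contains both $(i,k)$ and $(i-1,k-1)$. A step $T_u\to T_z$ of the first kind must then have range $\{k\}$. Since $(k,i+m)\notin T_z$, a step $T_z\to T_u$ of the second kind must have range $\{i+m-1\}$. In either case, $T_u$ arises from $T_z$ by exchanging $(k,i+m-1)$ for $(i-1,k)$, together with their translates. So both conditions concern the same point $u$, and they are vacuous if there is no such point. If $u$ exists, let $\theta$ be the direction of the step $T_u\to T_z$ of color $i-1$. The reverse step, of color $k$, has direction $\theta+\pi$. By general position, $\theta\ne\varphi$. We have an entry if $\theta<\varphi$, and an exit if $\theta>\varphi$.
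\end{proof}

Start with $\gamma=\mu$ and apply Lemma~\ref{either} repeatedly. If it yields an exit, stop. Otherwise it yields an entry $(z,\varphi,\gamma')$ of color $i$. Record this entry, and move $\gamma(i)$ just below $\varphi$. The dial stays admissible, because $\varphi\ge\Phi_i>\mu(i-1)$. Every move takes a term of $\gamma$ down past an incoming direction, and admissibility allows only finitely many such moves. So the process stops, with an exit $(q,\psi,\beta)$ of some color $j$.

At that moment $\beta\le\gamma$ and $\gamma(j)<\psi$. At the start we had $\gamma(j)=\mu(j)>\Psi_j\ge\psi$. Hence some move took the $j$-th term from above $\psi$ to below $\psi$. Let $(p,\varphi,\alpha)$ be the entry recorded at that move, translated so that its color is $j$. The term was put just below $\varphi$, and $\varphi\ne\psi$. Therefore
\[\beta(j)<\varphi<\psi<\alpha(j).\]
The dial $\gamma$ only decreased, so $\beta\le\alpha$. Both dials are admissible, so $\alpha(i-1)\le\mu(i-1)<\beta(i)$ for all $i$. Lemma~\ref{close} now gives the polygon.

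\paragraph{\bf Second case: $\Phi_h<\Psi_{h-1}$ for some $h$.}
There are a direction $\varphi_0$ of some $pc$ and a direction $\psi_0>\varphi_0$ of some $cq$ with
\[r_q(\psi_0)\le h\le r_p(\varphi_0).\]
Subtracting multiples of $2\pi$ from $\psi_0$, we may assume that $\psi_0<\varphi_0+2\pi$. By \eqref{basic}, we have $\psi_0\ge\varphi_0+\pi$. Also by \eqref{basic}, for every $u\in P$,
\begin{align}
r_u(\psi)&>h\quad\text{if $\psi\in(\varphi_0,\varphi_0+\pi)$ is a direction of $cu$,}\label{out}\\
r_u(\varphi)&<h\quad\text{if $\varphi\in(\psi_0-\pi,\psi_0)$ is a direction of $uc$.}\label{in}
\end{align}
Let $\varphi(u)$ be the direction of $uc$ that lies in $(\varphi_0-\pi,\varphi_0+\pi)$. It exists, because the ends of this interval are outgoing directions.

For $j\in\Z$, let $t_j$ be the point whose type contains all pairs in $[j,j+m-1]$. Let $y_j$ be the point whose type contains all these pairs except $(j,j+m-1)$. Then $T_{y_j}\to T_{t_j}$ is a step of color $j-1$ with range $\{j\}$. Denote its direction by $\eta_j$. The reverse step has color $j$ and direction $\eta_j+\pi$.

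For $j\le l<j+m$, let $V_l$ be the type that contains all pairs in $[j,j+m-1]$ except the $(j,k)$ with $k>l$. It exists by Observation~\ref{window}. Each $V_{l-1}\to V_l$ is a step of color $l$ with range $\{j+m\}$. The corresponding sequence of $m$ points begins with $t_{j+1},y_{j+1}$ and ends with $y_j,t_j$. By Observation~\ref{steps}, its directions increase from $\eta_{j+1}+\pi$ to $\eta_j+2\pi$.

We have $\eta_{j+m}=\eta_j+2\pi$, while the numbers $\varphi(t_j)$ are bounded and $\varphi(t_j)\neq\eta_j$. So we can choose $j$ such that $a=\varphi(t_j)$ and $b=\varphi(t_{j+1})$ satisfy
\[\eta_j<a,\qquad b<\eta_{j+1}.\]
The colors of $\eta_j$ and $\eta_{j+1}+\pi$ then give
\begin{equation}\label{levels}
r_{t_j}(a)\ge j,\qquad r_{t_{j+1}}(b+\pi)\le j+1.
\end{equation}

We claim that $a<b+\pi$. If not, then $\varphi_0<b+\pi\le a<\varphi_0+\pi$. By \eqref{out}, we get $r_{t_{j+1}}(b+\pi)>h$, so $j\ge h$ by \eqref{levels}. If $a>\psi_0-\pi$, then \eqref{in} and \eqref{levels} give $j<h$, a contradiction. If $a\le\psi_0-\pi$, then the incoming direction $b+2\pi$ lies in $(\psi_0-\pi,\psi_0)$. Now \eqref{in} gives
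\[r_{t_{j+1}}(b+2\pi)<h<r_{t_{j+1}}(b+\pi),\]
which contradicts monotonicity. This proves the claim.

Go from $t_j$ to $c$, then to $t_{j+1}$, and return to $t_j$ along the sequence above. The directions are
\[a<b+\pi<\eta_{j+1}+\pi<\dots<\eta_j+2\pi<a+2\pi.\]
By Observation~\ref{geom}(ii), this is a convex $(m+1)$-gon. The proof of Theorem~\ref{main} is complete.\qed

\section{Proof of Theorem \ref{classes}}

\paragraph{\bf Decomposable sets.}
Let $P$ be decomposable, without a convex $(m+1)$-gon. View its decomposition as a rooted binary tree whose nodes are subsets of $P$. Write $u(X)$ and $a(X)$ for the largest number of edges of a cup and of a cap in $X$.

Suppose that a node $X$ splits into $A$ deep below $B$. At each point of $X$, the segments to the other part are steeper (have larger slope) than the segments within its own part. So a cup in $A$ extends by any point of $B$, and a cap in $B$ extends by any point of $A$. Hence
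\begin{equation}\label{split}
u(A)<u(X),\qquad a(B)<a(X),\qquad u(A)+a(B)+2\le m.
\end{equation}

We first cut $P$ into pieces, by an induction modeled on that of Baek and Balko \cite{BB}. Let $X$ be a node, and let $L\le H$ be integers with $u(X)\le H$ and $a(X)\le m-1-L$. We claim that $X$ is a union of nodes $C_1,\dots,C_r$, listed from left to right, for which there are integers $L\le U_1<\dots<U_r\le H$ with
\begin{equation}\label{pieces}
u(C_s)\le U_s,\qquad a(C_s)\le m-1-U_s.
\end{equation}
If $u(X)+a(X)\le m-1$, take one piece, with $U_1=\max\{L,u(X)\}$. Otherwise $L<H$, and $X$ splits into $A$ and $B$. By \eqref{split}, the number $M=\max\{L,u(A)\}$ satisfies $M<H$ and $a(B)\le m-2-M$. Apply induction to $A$ with the bounds $L,M$ and to $B$ with the bounds $M+1,H$. This proves the claim. We use it for $X=P$, $L=0$, and $H=m-1$.

Let $\nu_s$ be the node that separates $C_s$ from $C_{s+1}$. Regard $\nu_0$ and $\nu_r$ as fictitious nodes above the root. Call $C_s$ \emph{rising} if $\nu_s$ is above $\nu_{s-1}$ or $r=1$, and \emph{falling} otherwise. Choose integers $X_s,Y_s$ with $X_s-Y_s=m-1-U_s$, such that for $s\ge2$ we have $X_s=X_{s-1}$ if $C_s$ is rising, and $Y_s=Y_{s-1}$ if $C_s$ is falling. Then $Y_s>Y_{s-1}$ in the first case, and $X_s<X_{s-1}$ in the second.

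Let $p\in C_s$, and let $\theta\in(-\pi/2,\pi/2)$ be the angle of inclination of a segment joining $p$ to another point of $P$. We specify $y=r_p(\theta)$ and $x=r_p(\theta+\pi)$. Put $\varepsilon=0$ if $C_s$ is rising, and $\varepsilon=1$ otherwise. For a segment within $C_s$, let
\[y=Y_s-U_s+\ell,\qquad x=Y_s+\varepsilon+\ell'.\]
Here $\ell$ is the largest number of edges of a cup in $C_s$ ending at $p$, and $\ell'$ is that of a cap in $C_s$ starting at $p$, using only edges of inclination at most $\theta$. For a segment whose ends are separated by a node $\nu$ above $C_s$, let
\[(y,x)=\begin{cases}
(Y_s,X_s)&\text{if $C_s$ is rising and $\nu$ is below $\nu_s$,}\\
(Y_s+1,X_s+1)&\text{if $C_s$ is falling and $\nu$ is $\nu_{s-1}$ or above it,}\\
(Y_s,X_s+1)&\text{otherwise.}
\end{cases}\]
Higher nodes give steeper segments at $p$. By \eqref{pieces}, both $y$ and $x$ are nondecreasing in $\theta$, and
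\[Y_s-U_s\le y\le Y_s+\varepsilon\le x\le X_s+1=Y_s-U_s+m.\]
So these values extend to a nondecreasing function $r_p$ with the required periodicity.

For each segment, we must check that $y$ is larger at its right end and $x$ is larger at its left end. Within a piece, this follows by appending the segment to a cup or prepending it to a cap. For segments cut by $\nu_t$, we show that
\[y\le Y_t,\ \ x>X_t\ \text{ at the left end},\qquad y>Y_t,\ \ x\le X_t\ \text{ at the right end}.\]
These follow at once from the monotonicity properties of $X_s$ and $Y_s$, except in two situations.
\begin{itemize}
\item The left end lies in a falling piece $C_s$, and $\nu_t$ is above $\nu_{s-1}$. Then $\nu_{t-1}$ is in the left subtree of $\nu_t$. So $C_t$ is rising, $t>s$, and $Y_s+1\le Y_t$.
\item The right end lies in a rising piece $C_s$, and $\nu_t$ is above $\nu_s$. Then $\nu_{t+1}$ is in the right subtree of $\nu_t$. So $C_{t+1}$ is falling, and $X_s+1\le X_{t+1}+1\le X_t$.
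\end{itemize}
Thus $P$ is $m$-ranked.

The construction of the ranking used only \eqref{pieces} and the way the pieces are placed; it did not use their internal decomposition. Up to a reflection, the Erd\H os--Szekeres construction consists of flat clusters satisfying \eqref{pieces} with $U_s=s-1$, placed along a steep convex curve. The union of its first $s$ clusters is deep below the next one. So this construction is $m$-ranked too, whatever the clusters are. This proves part (i).

\paragraph{\bf Decision trees.}
A \emph{decision tree} on a family $\mathcal F$ of types is defined recursively. If $|\mathcal F|\ge2$, choose any pair $(i,k)$ that belongs to some but not all members of $\mathcal F$. Split $\mathcal F$ into the family $\mathcal F_1$ of types that contain it and the family $\mathcal F_2$ of the others, and choose decision trees on both.

Such a tree yields a point set, with one point for each type. Construct the sets for $\mathcal F_1$ and $\mathcal F_2$. Translate the second one far away, so that the union is in general position and every segment from the first set to the second has a direction in
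\[I=\bigl((i+k-1)\pi/m,\ (i+k)\pi/m\bigr).\]

To rank this set, give the point of type $T$ the dial
\[\alpha_T(l)=\frac{\pi}{m}\bigl(l+\max\{l':(l,l')\in T\}\bigr).\]
By (T2) and (T3), for any $(i,k)$,
\begin{align*}
(i,k)\in T\ &\Longrightarrow\ \alpha_T(k)-\pi\le(i+k-1)\pi/m,\quad \alpha_T(i)\ge(i+k)\pi/m,\\
(i,k)\notin T\ &\Longrightarrow\ \alpha_T(i)\le(i+k-1)\pi/m,\quad \alpha_T(k)-\pi\ge(i+k)\pi/m.
\end{align*}
In particular, $\alpha_T$ is a dial of type $T$. Let $p$ and $q$ be separated at a node of the tree by the pair $(i,k)$, with $p$ on the side of $\mathcal F_1$. Then the direction $\theta\in I$ of $pq$ has color $i$, and the direction $\theta+\pi$ of $qp$ has color $k$. So the dials define an $m$-ranking. Taking for $\mathcal F$ the family of all $2^{m-1}$ types proves part (ii).\qed

\medskip

Corollary~\ref{decomp} follows. After the deletion, the remaining set either contains a convex $n$-gon or is $(n-1)$-ranked by Theorem~\ref{classes}(i). In the latter case Theorem~\ref{main} applies.

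\end{document}
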